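# A short proof of the Caldero–Keller theorem via the Euler form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caldero and Keller proved that, for an acyclic quiver, the Caldero–Chapoton map identifies indecomposable rigid objects of the cluster category with cluster variables, and tilting objects with clusters. We give a short, complete proof from three classical facts about quiver representations. An elementary lemma on the Euler form replaces both Calabi–Yau duality and the theory of cluster-tilted algebras. Connectedness of the exchange graph follows from a dimension identity.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field and $Q$ a finite quiver without oriented cycles, with vertices $1,\dots,n$. Put $H=kQ$. A *module* is a finite-dimensional representation of $Q$. We write $[M]\in\mathbb Z^n$ for its dimension vector and $|M|$ for its total dimension. The indecomposable projectives are $P_1,\dots,P_n$, and $P^v=\bigoplus_i P_i^{v_i}$ for $v\in\mathbb N^n$. We write $\operatorname{Ext}$ for $\operatorname{Ext}^1$. The Euler form is
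$$\langle M,N\rangle=\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}(M,N).$$

An *object* is a complex $M\oplus P^v[1]$ in the bounded derived category, where $M$ is a module. Equivalently, it is a complex of projectives in degrees $-1$ and $0$. For objects, put $\operatorname{Ext}(A,A')=\operatorname{Hom}(A,A'[1])$. An object $A=M\oplus P^v[1]$ is *rigid* if $\operatorname{Ext}(A,A)=0$. This means that
$$\operatorname{Ext}(M,M)=0,\qquad\text{and}\qquad M_i=0\ \text{ whenever } v_i>0 .$$
A rigid object is *tilting* if it is a sum of $n$ pairwise non-isomorphic indecomposables, and *almost tilting* if it is a sum of $n-1$ of them.

By [BMRRT, §1], our objects represent the isomorphism classes of the cluster category $\mathcal C_Q$, compatibly with direct sums, and the rigid ones are those without self-extensions in $\mathcal C_Q$. This translation is our only use of $\mathcal C_Q$. An almost tilting object extends to exactly two tilting objects (Lemma 4), and passing from one to the other is *mutation*.

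Let $\chi$ be the $\ell$-adic Euler characteristic with compact support, and let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. The Caldero–Chapoton map [CC] is
$$X_{M\oplus P^v[1]}=x^v\sum_{d}\chi(\operatorname{Gr}_d M)\prod_i x_i^{-\langle d,e_i\rangle-\langle e_i,[M]-d\rangle},$$
where $\operatorname{Gr}_d M$ is the variety of submodules of dimension vector $d$.

Let $B$ be the matrix with entries $\#\{i\to j\}-\#\{j\to i\}$. The seeds of the cluster algebra $\mathcal A(Q)$ are obtained from $((x_1,\dots,x_n),B)$ by mutations. The mutation $\mu_r$ of a seed $((u_j),(b_{jl}))$ replaces $u_r$ by $u_r^*$, where
$$u_ru_r^*=\prod_{b_{jr}>0}u_j^{b_{jr}}+\prod_{b_{jr}<0}u_j^{-b_{jr}}.\tag{1}$$
It changes the signs of row $r$ and column $r$, and replaces the other entries by
$$b_{jl}+\tfrac12\big(|b_{jr}|\,b_{rl}+b_{jr}\,|b_{rl}|\big).\tag{2}$$

**Theorem** ([CK, Theorem 4]).

1. *The map $A\mapsto X_A$ is a bijection from the isomorphism classes of indecomposable rigid objects to the cluster variables of $\mathcal A(Q)$.*
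2. *The map $T_1\oplus\dots\oplus T_n\mapsto\{X_{T_1},\dots,X_{T_n}\}$ is a bijection from the isomorphism classes of tilting objects to the clusters of $\mathcal A(Q)$. It is compatible with mutations.*

### Earlier proofs

The three main tasks are to prove a multiplication formula, to identify it with the exchange relation (1), and to show that mutation is transitive on tilting objects.

Caldero and Keller prove the multiplication formula using the triangulated structure and Calabi–Yau duality of $\mathcal C_Q$. For the identification they use the exchange triangles of [BMRRT] and the theorem of Buan, Marsh and Reiten [BMR] on quivers of cluster-tilted algebras. They take transitivity from [BMRRT], which relies on [HU]. Related results were obtained independently in [BMRT]. The theories of Palu [Pa] and of Derksen, Weyman and Zelevinsky [DWZ] are more general, but they use more machinery and do not supply transitivity.

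The most elementary complete route I know is due to Hubery [H1, H2] and Rupel [Ru]. It stays in the module category and uses Hall numbers, the Auslander–Reiten formula and minimal approximations. Two of its parts have lighter alternatives. Cerulli Irelli, Esposito, Franzen and Reineke [CEFR] give a short geometric proof of the multiplication formula, using the Auslander–Reiten translate. Speyer and Thomas [ST] treat exchange matrices by braid moves on exceptional sequences.

### What is new

The proof below makes three simplifications.

1. **One lemma gives the whole exchange relation.** From Lemma 2 we obtain the one-dimensionality of the extension space, both monomials in the relation, and the difference of their exponent vectors. Calabi–Yau duality, the Auslander–Reiten translate, minimal approximations and Hall numbers are not used.
2. **No quiver of an endomorphism algebra is computed.** We define the matrix of a tilting object by a change of basis in $B$. The same exchange computation then gives both (1) and (2).
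3. **Transitivity follows from one identity**, equation (8). It replaces the reduction to rank two and the comparison of lengths in [H2].

The core of the proof is §§3 and 5. Section 4 proves the facts about complements and transitivity that [CK] quotes, so no result of cluster-tilting theory is assumed. We prove the multiplication formula only for exchange pairs, which is all the Theorem needs.

Several ingredients are borrowed. Lemma 1 is the fibration argument of [CC]. The submodules $K$ and $L$ in Proposition 3 occur in [H1, CEFR]. The quotient in Lemma 2(a) is the familiar brick label of a mutation [As]. The change-of-basis formula for exchange matrices is known in cluster theory [FZ, NZ]. Lemma 4 follows Bongartz [Bo] and Derksen–Fei [DF], the induction in Proposition 5 follows [H2], and the denominator argument is that of [CK, BMRT].

## 2. Preliminaries

We use three classical facts.

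* **(F1)** An indecomposable rigid module has endomorphism ring $k$ [HR].
* **(F2)** A rigid module is determined by its dimension vector, since its orbit in the representation space is open.
* **(F3)** If $M$ is an indecomposable rigid module, then
$$M^\perp=\{Z:\operatorname{Hom}(M,Z)=0=\operatorname{Ext}(M,Z)\}$$
is closed under kernels, cokernels and extensions. It is equivalent to the category of representations of an acyclic quiver with $n-1$ vertices [GL, Sc].

Since $H$ is hereditary, $\operatorname{Ext}(N,M)$ surjects onto $\operatorname{Ext}(W,M/V)$ for all submodules $W\subseteq N$ and $V\subseteq M$. We use this without comment. Since $Q$ is acyclic, the Euler form is nondegenerate on $\mathbb Q^J$ for every set $J$ of vertices.

Define linear maps $g,h$ on $\mathbb Z^n$ by the following sums over arrows:
$$g(d)_i=-\langle d,e_i\rangle=-d_i+\sum_{j\to i}d_j,\qquad h(d)_i=-\langle e_i,d\rangle=-d_i+\sum_{i\to j}d_j .$$
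Then
$$h(d)-g(d)=Bd,\qquad g(d)\cdot d'=-\langle d,d'\rangle .\tag{3}$$
An object $A=M\oplus P^v[1]$ has class $[A]=[M]-[P^v]$. We apply linear maps to objects through their classes, so $g(A)=g(M)+v$. We also put $\delta(A)=[M]-v$. As usual, $\operatorname{add}A$ consists of the finite direct sums of summands of $A$.

*The classes of the distinct indecomposable summands of a rigid object $A$ are linearly independent.* To see this, suppose that $M\oplus P^v[1]$ and $M'\oplus P^{v'}[1]$ lie in $\operatorname{add}A$ and have the same class. Let $J=\{j:P_j[1]\notin\operatorname{add}A\}$. The modules $M,M'$ are supported on $J$, and $g(M),g(M')$ agree on $J$. Nondegeneracy gives $[M]=[M']$. So $M\cong M'$ by (F2), and $v=v'$.

In particular:
$$\text{if $T$ is tilting and $T\oplus Z$ is rigid, then } Z\in\operatorname{add}T.\tag{4}$$

Give a submodule $V\subseteq M$ the weight $w_M(V)=x^{g(V)+h(M/V)}$. For a constructible function $w$ with values in Laurent monomials, write $\int w=\sum_m\chi(w^{-1}(m))\,m$. Then $X_M=\int w_M$. For submodules $K,L\subseteq M$, linearity of $g$ and $h$ gives
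$$\int_{V\subseteq K}w_M(V)=x^{h(M/K)}X_K,\qquad \int_{V\supseteq L}w_M(V)=x^{g(L)}X_{M/L}.\tag{5}$$

**Lemma 1.** *Let $\xi\colon 0\to M\to E\to N\to0$ be exact. For submodules $V\subseteq M$ and $W\subseteq N$, let $\xi_{V,W}\in\operatorname{Ext}(W,M/V)$ be the induced class. Then*
$$X_MX_N=X_E+\int_{\xi_{V,W}\ne0}w_M(V)\,w_N(W).$$
*In particular, $X_{M\oplus N}=X_MX_N$.*

*Proof.* Send a submodule $F\subseteq E$ to the pair $(V,W)$, where $V=F\cap M$ and $W$ is the image of $F$ in $N$. Then $w_E(F)=w_M(V)w_N(W)$. The fibre over $(V,W)$ is the set of splittings of the induced extension of $W$ by $M/V$. It is nonempty exactly when $\xi_{V,W}=0$.

In Grassmannian charts, this fibre is the solution set of an inhomogeneous linear system whose coefficients are regular in $(V,W)$. Partition the base according to which minors vanish. Over each piece, the preimage is empty or is a product of the piece with an affine space. Since $\chi$ is additive and multiplicative, and $\chi(\mathbb A^m)=1$, we get $X_E=\int_{\xi_{V,W}=0}w_M(V)w_N(W)$. The integral over all pairs is $X_MX_N$. ∎

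## 3. The exchange relation

Fix an almost tilting object
$$U=U_0\oplus\bigoplus_{j\notin J}P_j[1].$$
Here $U_0$ is a module supported on $J$, with $|J|-1$ indecomposable summands. A *complement* of $U$ is an indecomposable object $M$ such that $U\oplus M$ is tilting.

If a complement $M$ is a module, the classes of the indecomposable summands of $U_0\oplus M$ form a basis of $\mathbb Q^J$. Let $\lambda_M$ be the linear form on $\mathbb Q^J$ that is $1$ on $M$ and $0$ on the summands of $U_0$.

**Lemma 2.** *Let the module $M$ be a complement of $U$.*

*(a) Suppose $K\subsetneq M$ and $\operatorname{Hom}(U_0,M/K)=0$. Then $K$ is the sum of the images of all maps $U_0\to M$. Moreover, $K\in\operatorname{add}U_0$ and $\langle-,M/K\rangle=\lambda_M$ on $\mathbb Q^J$.*

*(b) Suppose $0\neq L\subseteq M$ and $\operatorname{Hom}(L,U_0)=0$. Then $L$ is the intersection of the kernels of all maps $M\to U_0$. Moreover, $M/L\in\operatorname{add}U_0$ and $\langle L,-\rangle=\lambda_M$ on $\mathbb Q^J$.*

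*Proof.* Restrict to the full subquiver on $J$, so that $T=U_0\oplus M$ is tilting. Then (b) is the vector space dual of (a), and we prove (a).

Let $K'\subseteq K$ be the sum of the images of all maps $U_0\to M$. It is a quotient of a power of $U_0$, so $\operatorname{Ext}(T,T\oplus K')=0$. It is a submodule of $M$, so also $\operatorname{Ext}(K',T\oplus K')=0$. By (4), $K'\in\operatorname{add}T$. Since $|K'|<|M|$, in fact $K'\in\operatorname{add}U_0$.

We have $\operatorname{Hom}(U_0,K')=\operatorname{Hom}(U_0,M)$ by construction, and $\operatorname{Hom}(M,K')=0$ by (F1). Evaluating on the summands of $T$ therefore gives
$$\langle-,M/K'\rangle=\langle-,M\rangle-\langle-,K'\rangle=\lambda_M .$$
On the other hand, $\operatorname{Ext}(T,M/K)=0$ and $\operatorname{Hom}(U_0,M/K)=0$. So $\langle-,M/K\rangle=m\lambda_M$, where $m=\dim\operatorname{Hom}(M,M/K)\ge1$. By nondegeneracy, $[M/K]=m[M/K']$. As $K'\subseteq K$, this forces $K=K'$. ∎

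**Proposition 3.** *Let $M\not\cong N$ be complements of $U$. There are objects $E,E'\in\operatorname{add}U$ with no common indecomposable summand, and a vector $s\in\mathbb Z^n$, such that:*

*(a) $X_MX_N=X_E+X_{E'}$;*

*(b) $g(E)=g(M)+g(N)$ and $g(E')=g(E)+Bs$;*

*(c) $g(M)\cdot s=\pm1$, and $g(Z)\cdot s=0$ for all $Z\in\operatorname{add}U$;*

*(d) $\delta(M)+\delta(N)=\max(\delta(E),\delta(E'))$, componentwise.*

*Proof.* The statement is symmetric in $M$ and $N$, since (b) and (c) give $g(N)\cdot s=-g(M)\cdot s$. By (4), $U\oplus M\oplus N$ is not rigid, so we may assume $\operatorname{Ext}(N,M)\ne0$. Then $M$ is a module.

In both cases below we take $s=[S]$, where $S=M/K$ is as in Lemma 2(a). Then (c) follows from (3), because $S$ is supported on $J$ and $\langle-,S\rangle=\lambda_M$ on $\mathbb Q^J$.

**Case 1: $N$ is a module.**

*The submodules $K$ and $L$.* Let $K\subseteq M$ be any submodule that is maximal subject to $\operatorname{Ext}(N,M/K)\ne0$, and put $S=M/K$. The image $I$ of a map $U_0\oplus N\to S$ satisfies $\operatorname{Ext}(N,I)=0$. So $\operatorname{Ext}(N,S/I)\ne0$, and $I=0$ by maximality. Thus $\operatorname{Hom}(U_0\oplus N,S)=0$.

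By Lemma 2(a), $K$ is unique, $K\in\operatorname{add}U_0$, and $\langle-,S\rangle=\lambda_M$. Since $\operatorname{Ext}(N,K)=0$ and $\operatorname{Hom}(N,S)=0$,
$$\dim\operatorname{Ext}(N,M)=\dim\operatorname{Ext}(N,S)=-\lambda_M(N).$$
Dually, let $L\subseteq N$ be minimal subject to $\operatorname{Ext}(L,M)\neq0$. Then $\operatorname{Hom}(L,U_0\oplus M)=0$. By Lemma 2(b), $L$ is unique, $N/L\in\operatorname{add}U_0$, and $\langle L,-\rangle=\lambda_N$. Hence
$$\dim\operatorname{Ext}(N,M)=\dim\operatorname{Ext}(L,M)=-\lambda_N(M).$$
The forms $\lambda_M$ and $\lambda_N$ are proportional, so $\lambda_M(N)\lambda_N(M)=1$. Therefore
$$\dim\operatorname{Ext}(N,M)=1,\qquad\lambda_N=-\lambda_M.\tag{6}$$
Also $\operatorname{Ext}(M,N)=0$. Otherwise, exchanging the roles of $M$ and $N$ would give a module $S'$ supported on $J$ with $\langle-,S'\rangle=\lambda_N$. Its dimension vector would be $-[S]$, which is impossible.

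*The first term.* Let $\xi\colon0\to M\to E\to N\to0$ be nonsplit. Among the summands of $U_0\oplus M\oplus N$, the only nonzero extension group is $\operatorname{Ext}(N,M)=k\xi$. The class $\xi$ maps to zero in $\operatorname{Ext}(N,E)$ and in $\operatorname{Ext}(E,M)$. The long exact sequences now show that $E$ has no extensions with $U_0\oplus M\oplus N$ in either direction, and hence none with itself. As $E$ is supported on $J$, (4) gives
$$E\in\operatorname{add}(U\oplus M)\cap\operatorname{add}(U\oplus N)=\operatorname{add}U .$$

*The second term.* The class $\xi_{V,W}$ spans $\operatorname{Ext}(W,M/V)$. We claim that
$$\operatorname{Ext}(W,M/V)\ne0\iff V\subseteq K\ \text{ and }\ W\supseteq L .$$
If the group is nonzero, so are $\operatorname{Ext}(N,M/V)$ and $\operatorname{Ext}(W,M)$. The two inclusions then follow from the uniqueness of $K$ and $L$. Conversely, if the inclusions hold, the group surjects onto $\operatorname{Ext}(L,S)$. This is nonzero because $\langle L,S\rangle=\lambda_M(L)=\lambda_M(N)=-1$.

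Lemma 1 and (5) now give
$$X_MX_N=X_E+x^vX_KX_{N/L},\qquad v=g(L)+h(S).$$
For $j\in J$ we have $v_j=-\lambda_N(e_j)-\lambda_M(e_j)=0$ by (6). For $j\notin J$ we have $v_j\ge0$, since $L_j=S_j=0$. Thus
$$E'=K\oplus N/L\oplus P^v[1]$$
lies in $\operatorname{add}U$, and (a) holds. We have $g(E')=g(M)+g(N)+h(S)-g(S)$, which gives (b). Part (d) holds because $\delta(E')\le[M]+[N]=\delta(E)$.

*No common summand.* Let $Z$ be an indecomposable summand of $E$. The components $M\to Z$ and $Z\to N$ of the maps in $\xi$ are nonzero, since otherwise $Z$ would be a summand of $N$ or of $M$. If $Z$ were a summand of $K$, or of $N/L$, then the corresponding composite
$$M\to Z\hookrightarrow K\subsetneq M\qquad\text{or}\qquad N\twoheadrightarrow N/L\twoheadrightarrow Z\to N$$
would be nonzero and not invertible. This contradicts (F1).

**Case 2: $N=P_i[1]$.**

Here $i\in J$, $(U_0)_i=0$ and $M_i\ne0$. Let $K$ be the largest submodule of $M$ that vanishes at $i$, and put $S=M/K$. Let $L$ be the submodule generated by $M_i$. Nonzero submodules of $S$ and nonzero quotients of $L$ are nonzero at $i$. So $\operatorname{Hom}(U_0,S)=0=\operatorname{Hom}(L,U_0)$, and both parts of Lemma 2 apply.

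The form $d\mapsto d_i$ on $\mathbb Q^J$ vanishes on the summands of $U_0$, so it equals $(\dim M_i)\lambda_M=(\dim M_i)\langle-,S\rangle$. Evaluating at $e_i$ shows that $\dim M_i$ divides $1$. Hence
$$\dim M_i=1,\qquad\langle L,d\rangle=d_i=\langle d,S\rangle\quad(d\in\mathbb Q^J).\tag{7}$$
Every submodule of $M$ therefore contains $L$ or lies in $K$, but not both. By (5),
$$x_iX_M=x^uX_{M/L}+x^vX_K,\qquad u=e_i+g(L),\quad v=e_i+h(S).$$
The vectors $u,v$ vanish on $J$ by (7), and they are nonnegative outside $J$. So
$$E=M/L\oplus P^u[1],\qquad E'=K\oplus P^v[1]$$
lie in $\operatorname{add}U$, and (a) holds. We have $g(E)=g(M)+e_i$ and $g(E')=g(E)+h(S)-g(S)$, which gives (b).

Finally,
$$\delta(M)+\delta(N)-\delta(E)=([L]-e_i)+u,\qquad \delta(M)+\delta(N)-\delta(E')=([S]-e_i)+v .$$
The nonnegative vectors $[L]-e_i$ and $u$ are supported on the targets of nontrivial paths from $i$. The nonnegative vectors $[S]-e_i$ and $v$ are supported on the sources of nontrivial paths to $i$. These two sets are disjoint because $Q$ is acyclic. This proves (d), and shows that $P^u$ and $P^v$ have no common summand. A common summand $Z$ of $M/L$ and $K$ would give an endomorphism $M\twoheadrightarrow Z\hookrightarrow K\subsetneq M$, contradicting (F1). ∎

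## 4. Complements and connectedness

**Lemma 4.** *Every indecomposable rigid object is a summand of a tilting object. An almost tilting object $U$ has exactly two complements. Their classes lie on opposite sides of the hyperplane spanned by the classes of the summands of $U$.*

*Proof.* Let $U$ be any rigid object, and let $\Pi\subseteq\mathbb Q^n$ be the span of the classes of its summands. For each $i$, bases of $\operatorname{Hom}(U,P_i[1])$ and $\operatorname{Hom}(P_i,U)$ give triangles
$$P_i\to Y_i\to U^{m_i}\to P_i[1],\qquad P_i\to U^{m_i'}\to Y_i'\to P_i[1].$$
The complexes $Y=\bigoplus_iY_i$ and $Y'=\bigoplus_iY_i'$ consist of projectives in degrees $-1,0$, so they are objects.

By construction, $\operatorname{Ext}(U,Y)=0=\operatorname{Ext}(Y',U)$. The functors $\operatorname{Ext}(P_i,-)$ and $\operatorname{Ext}(-,P_i[1])$ vanish on all objects. The triangles therefore give
$$\operatorname{Ext}(Y,U\oplus Y)=0=\operatorname{Ext}(U\oplus Y',Y').$$
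So $U\oplus Y$ and $U\oplus Y'$ are rigid.

Modulo $\Pi$ we have $[Y_i]\equiv[P_i]\equiv-[Y_i']$. Thus the summands of $U\oplus Y$ span $\mathbb Q^n$, which proves the first assertion. If $U$ is almost tilting, choose $i$ with $[P_i]\notin\Pi$. The summands of $Y_i$ and $Y_i'$ then include a complement on each side of $\Pi$. By Proposition 3(b), any two distinct complements lie on opposite sides of $\Pi$. So there are exactly two. ∎

**Proposition 5.** *Any two tilting objects are connected by mutations.*

*Proof.* We use induction on $n$. The case $n\le1$ is clear, so let $n\ge2$. The tilting objects containing $P_i[1]$ correspond to the tilting objects of $Q\setminus\{i\}$, compatibly with mutations. By induction they are all connected to $H[1]$.

Suppose that some connected component $\Gamma$ does not contain $H[1]$. Then all members of $\Gamma$ are modules. Among their indecomposable summands, choose $M$ with $|M|$ minimal. Let $\Gamma_M$ be the set of members of $\Gamma$ containing $M$.

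*Step 1: $\Gamma_M$ maps onto the tilting objects of $M^\perp$.* Let $T\in\Gamma_M$, and let $Z\not\cong M$ be an indecomposable summand of $T$. A basis of $\operatorname{Hom}(M,Z)$ gives a map $f\colon M^m\to Z$. Since $H$ is hereditary, its cone is
$$\bar Z=\operatorname{coker}f\oplus(\ker f)[1].$$
By (F1) and rigidity, $\operatorname{Hom}(M,\bar Z[t])=0$ for all $t$. So $\operatorname{coker}f$ and $\ker f$ lie in $M^\perp$. Since $\ker f\subseteq M^m$, the functor $\operatorname{Ext}(\ker f,-)$ vanishes on $M^\perp$, so $\ker f$ is projective there. Thus $\bar Z$ is an object for the quiver given by (F3).

For two such summands $Z_1,Z_2$ of $T$ and $t\in\{0,1\}$, we have $\operatorname{Hom}(Z_1,M[t+1])=0$. This gives a surjection
$$\operatorname{Hom}(Z_1,Z_2[t])\twoheadrightarrow\operatorname{Hom}(Z_1,\bar Z_2[t])\cong\operatorname{Hom}(\bar Z_1,\bar Z_2[t]).$$
Hence $\bar T=\bigoplus_{Z}\bar Z$ is rigid, and $\dim\operatorname{End}\bar Z\le1$. Since $[\bar Z]\equiv[Z]$ modulo $[M]$, the $n-1$ objects $\bar Z$ are nonzero and pairwise non-isomorphic. So $\bar T$ is tilting for $M^\perp$.

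Suppose that mutation of $T$ replaces $Z$ by $Z^*$. By Lemma 4, $[Z]$ and $[Z^*]$ lie on opposite sides of a hyperplane containing $[M]$, so $\bar Z\not\cong\overline{Z^*}$. Hence the image of $T\mapsto\bar T$ is closed under mutation. By induction it contains every tilting object of $M^\perp$.

*Step 2: a dimension count.* Let $A_1,\dots,A_{n-1}$ be the indecomposable projectives of $M^\perp$, and let $D_1,\dots,D_{n-1}$ be the corresponding simple objects of $M^\perp$.

Lifting $\bigoplus_jA_j[1]$ to $\Gamma_M$ gives exact sequences
$$0\to A_j\to M^{m_j}\to C_j\to0,\qquad\text{with } M\oplus\textstyle\bigoplus_jC_j\in\Gamma .$$
In particular, $\operatorname{Ext}(A_j,M)=0$. Lifting $\bigoplus_jA_j$ gives exact sequences $0\to M^{m'_j}\to Z_j\to A_j\to0$. These split, so $Z_j\cong A_j$. Thus both $A_j$ and $C_j$ are summands of members of $\Gamma$, and
$$|A_j|\ge|M|,\qquad|C_j|\ge|M| .$$

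A nonzero map $C_j\to M$ would have nonzero composite with some map $M\to C_j$. By (F1), $M$ would then be a summand of $C_j$, which is false. So $\langle C_j,M\rangle=0$. Also, $\langle C_j,D_l\rangle=-\langle A_j,D_l\rangle$ equals $-1$ for $j=l$ and $0$ otherwise. The vector
$$z=[H]+\sum_j|D_j|\,[C_j]$$
therefore satisfies the $n-1$ independent conditions $\langle z,D_l\rangle=0$. So does $[M]$, and hence $z$ is a multiple of $[M]$. Since $\langle z,M\rangle=|M|$ and $\langle M,M\rangle=1$, we get $z=|M|\,[M]$. Taking total dimensions gives
$$|M|^2=|H|+\sum_j|D_j|\,|C_j| .\tag{8}$$
The quiver of $M^\perp$ has a sink, so $D_j=A_j$ for some $j$. The right side of (8) then exceeds $|A_j||C_j|\ge|M|^2$, a contradiction. ∎

## 5. Proof of the Theorem

For an ordered tilting object $T=(T_1,\dots,T_n)$, let $G_T$ be the matrix with columns $g(T_1),\dots,g(T_n)$. It is invertible over $\mathbb Q$ by §2. Define
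$$B_T=G_T^{-1}\,B\,(G_T^{-1})^{\mathsf t},\qquad\Sigma(T)=\big((X_{T_1},\dots,X_{T_n}),\,B_T\big).$$
The matrix $B_T=(b_{jl})$ is skew-symmetric. For $T=(P_1[1],\dots,P_n[1])$, the matrix $G_T$ is the identity and $\Sigma(T)$ is the initial seed.

**Compatibility with mutation.** Suppose that $\Sigma(T)$ is a seed, and let $T^*$ be the mutation of $T$ at $T_r$. Apply Proposition 3 with $M=T_r$ and $N=T_r^*$. Write $E=\bigoplus_jT_j^{a_j}$ and $E'=\bigoplus_jT_j^{a'_j}$, so that $a_r=a'_r=0$.

By (c), $G_T^{\mathsf t}s=\varepsilon e_r$ with $\varepsilon=\pm1$. By (b),
$$a'-a=G_T^{-1}Bs=\varepsilon B_Te_r .$$
The nonnegative vectors $a$ and $a'$ have disjoint supports, so
$$a_j=\tfrac12\big(|b_{jr}|-\varepsilon b_{jr}\big),\qquad a'_j=\tfrac12\big(|b_{jr}|+\varepsilon b_{jr}\big).$$
Thus (a) is exactly the exchange relation (1).

By (b) again, $G_{T^*}=G_TR$, where $R$ is the identity matrix with column $r$ replaced by $a-e_r$. Since $R^2=1$, we get $B_{T^*}=RB_TR^{\mathsf t}$. This changes the signs of row $r$ and column $r$. For $j,l\ne r$, the new entry is
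$$b_{jl}+a_jb_{rl}+a_lb_{jr}=b_{jl}+\tfrac12\big(|b_{jr}|\,b_{rl}+b_{jr}\,|b_{rl}|\big),$$
which is (2). Hence $\Sigma(T^*)=\mu_r\Sigma(T)$.

**The maps are well defined and surjective.** By induction on the number of mutations, the seeds of $\mathcal A(Q)$ are exactly the $\Sigma(T)$ with $T$ reachable from $H[1]$. By Proposition 5, every tilting object is reachable, in some order. By Lemma 4, every indecomposable rigid object is a summand of one. So both maps of the Theorem are well defined and surjective.

**Injectivity.** For nonzero $f\in\mathbb Q(x_1,\dots,x_n)$, let $\operatorname{den}(f)_i$ be minus the $x_i$-adic valuation of $f$. By (1), every cluster variable is a ratio of nonzero polynomials with nonnegative coefficients. Lowest-order terms cannot cancel in a sum of such ratios, so for them
$$\operatorname{den}(ff')=\operatorname{den}f+\operatorname{den}f',\qquad\operatorname{den}(f+f')=\max(\operatorname{den}f,\operatorname{den}f').$$
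The equality $\operatorname{den}(X_A)=\delta(A)$ holds for $A=P_i[1]$. By Proposition 3(a) and (d), if it holds for the summands of a tilting object, it holds for the summands of each mutation. So it holds for every indecomposable rigid object $A$.

By (F2), $\delta(A)$ determines $A$. Hence $A\mapsto X_A$ is injective, and so is the induced map on tilting objects. In particular, a cluster determines its tilting object and therefore its seed, up to relabelling. So mutation of clusters is well defined, and we have shown that it corresponds to mutation of tilting objects. ∎
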